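# Finiteness and rigidity for equidistant decompositions of compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Qian and Tang proved that a simply connected compact symmetric space contains only finitely many diffeomorphism types of curvature-adapted equifocal hypersurfaces. We prove a finiteness theorem for equidistant decompositions into submanifolds of any codimension. Given a lower bound on the volume of the leaf space, there are finitely many leaf spaces up to isometry and finitely many decompositions up to bi-Lipschitz isotopy. For equifocal submanifolds the volume bound is automatic. Finiteness up to congruence fails, already for hypersurfaces in $G_2$. We also extend the finiteness theorem of Krannich, Lytchak and Radeschi to dimension five, and to lower bounds on Ricci curvature and injectivity radius.

## 1. Introduction

A *submetry* is a map sending each closed ball onto the closed ball of the same radius about the image of its centre. Let $N$ be a closed connected Riemannian manifold. A submetry $\sigma:N\to X$ is a *manifold submetry* if each fibre is a smooth submanifold whose components have equal dimension. We identify submetries with the same fibres.

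The base $X$ is an Alexandrov space with the same lower curvature bound as $N$. We write $\operatorname{vol}X$ for its Hausdorff measure in dimension $\dim X$. Singular Riemannian foliations with closed leaves give manifold submetries. In particular, so do the parallel families of equifocal submanifolds in simply connected compact symmetric spaces [TT].

### Previous results

Ge, Qian and Tang [GQT] proved the theorem quoted in the abstract, and removed curvature-adaptedness in rank one.

The strongest finiteness theorem I know is due to Krannich, Lytchak and Radeschi [KLR, Theorem 1.1]. They consider codimension-one isoparametric foliations on closed $n$-manifolds with finite fundamental group, bounded $|\sec|$, bounded diameter, and volume bounded below. There are finitely many up to foliated diffeomorphism if $n\ne5$, and up to foliated homeomorphism if $n=5$. This already removes curvature-adaptedness from [GQT] when $n\neq5$.

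In higher codimension they conjecture finiteness up to foliated homeomorphism for manifold submetries, under the same geometric bounds and a lower bound on $\operatorname{vol}X$ [KLR, Conjecture 1.8]. They note that Perelman's stability theorem gives finitely many bases up to homeomorphism.

Classification results are available in rank one (see [Chi], [DV], and also [OP]). Irreducible equifocal submanifolds of codimension at least two are homogeneous [Chr].

### New results

Two manifold submetries are *deformation equivalent* if their algebras of basic functions are joined by a smooth path, as defined in §2.

**Theorem A.** *Let $N$ be a compact connected normal homogeneous space, for example any compact symmetric space.*

1. *For every $v>0$, the manifold submetries $N\to X$ with $\operatorname{vol}X\ge v$ fall into finitely many deformation classes.*
2. *If $\sigma:N\to X$ and $\sigma':N\to X'$ are deformation equivalent, there are an isometry $\theta:X\to X'$ and an isotopy $h_t$ of bi-Lipschitz homeomorphisms of $N$ with*
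$$h_0=\mathrm{id},\qquad \sigma'\circ h_1=\theta\circ\sigma .$$
*Each $\sigma\circ h_t^{-1}$ is a manifold submetry. For each $x\in X$, the fibres $\sigma^{-1}(x)$ and $\sigma'^{-1}(\theta x)$ are smoothly ambient isotopic. If $\dim X=1$, the isotopy $h_t$ can be chosen smooth.*

This proves a strong form of the conjecture of [KLR] for each fixed normal homogeneous space. In particular, there are only finitely many bases up to *isometry*. The definition in [KLR] also allows disconnected fibres of mixed dimension, which we do not treat.

**Corollary B.** *A simply connected compact symmetric space contains only finitely many equifocal submanifolds, of all codimensions, up to smooth ambient isotopy. It has only finitely many parallel families of equifocal hypersurfaces up to smooth isotopy through such families.*

Isotopy cannot be improved to congruence.

**Theorem C.** *With bi-invariant metrics, $G_2$ and $\mathrm{Spin}(7)$ each carry a one-parameter family of pairwise non-congruent parallel families of equifocal hypersurfaces. On $\mathrm{Spin}(7)^k$, such parallel families depend on at least $7k-28$ parameters modulo congruence.*

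In codimension one we can also let the ambient manifold vary. As in [KLR], an *isoparametric foliation* consists of the components of the level sets of a nonconstant smooth function $F$ with $|\nabla F|^2=b(F)$ and $\Delta F=a(F)$, where $b$ is smooth and $a$ is continuous.

**Theorem D.** *Fix $n\ge2$ and $K,\rho,\delta>0$. Consider closed connected Riemannian $n$-manifolds with*
$$\operatorname{Ric}\ge-K,\qquad \operatorname{inj}\ge\rho,\qquad \operatorname{diam}\le\delta,$$
*equipped with an isoparametric foliation that has a leaf of codimension at least two. There are finitely many of these up to foliated diffeomorphism.*

Such a leaf always exists if the fundamental group is finite [KLR, §2.2]. By Cheeger's injectivity radius estimate, Theorem D therefore contains [KLR, Theorem 1.1] and settles its excluded case $n=5$.

Theorem A builds on the correspondence of Lin, Mendes and Radeschi [LMR] recalled next. The proofs of Theorems C and D do not use it.

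## 2. Laplacian algebras

In §§2–4, $N$ is compact, connected and normal homogeneous, so $\sec\ge0$. Put $\Delta=\operatorname{div}\nabla$ and
$$E_\lambda=\ker(\Delta+\lambda),\qquad R=\bigoplus_\lambda E_\lambda,\qquad R_\Lambda=\bigoplus_{\lambda\le\Lambda}E_\lambda .$$
Let $\Pi_\Lambda$ be the $L^2$-projection onto $R_\Lambda$.

A function is *basic* for $\sigma:N\to X$ if it is constant on fibres, and we then regard it also as a function on $X$. Let $A(\sigma)$ be the space of basic functions in $R$.

We use the following results of [LMR, Theorems A and B, §§2 and 4]. They extend the spherical theory of [LR] and [MR].

* **(F1)** $R$ is an algebra. It consists of the restrictions of polynomials under an equivariant embedding of $N$ in a Euclidean space. In particular its elements are real analytic.
* **(F2)** The component in each $E_\lambda$ of a continuous basic function is basic. This holds because averaging over fibres commutes with $\Delta$.
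* **(F3)** Call a unital $\Delta$-invariant subalgebra of $R$ a *Laplacian algebra*. The map $\sigma\mapsto A(\sigma)$ is a bijection from manifold submetries onto Laplacian algebras, and $A(\sigma)$ separates the points of $X$.

Every Laplacian algebra $A$ is the direct sum of the spaces $A\cap E_\lambda$. A path $A_t$ of Laplacian algebras is *smooth* if each $A_t\cap E_\lambda$ is a smooth path in a Grassmannian of $E_\lambda$. Smooth paths can be concatenated after reparametrization, so deformation equivalence is an equivalence relation.

**Lemma 1.** *Let $\sigma:N\to X$ be a manifold submetry and $A=A(\sigma)$.*

(a) *If $u$ is smooth and basic on a tube about the fibre through $p$, then for every $d$ some element of $A$ has the same $d$-jet at $p$ as $u$.*

(b) $d(x,y)=\sup\{f(y)-f(x): f\in A,\ |\nabla f|\le1\}$.

(c) *For each $\varepsilon>0$ there is $\Lambda$, independent of $\sigma$, such that points of $X$ not separated by $A\cap R_\Lambda$ are at distance at most $\varepsilon$.*

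*Proof.* (a) Multiply $u$ by a cutoff function of the distance to the fibre. The eigenfunction expansion of the product converges in $C^\infty$, and its terms lie in $A$ by (F2). The $d$-jets at $p$ of elements of $A$ form a subspace of a finite-dimensional space, hence a closed set.

(b) The inequality $\ge$ is clear. For the converse let $u=d(x,\sigma(\cdot))$. By (F2), $\Pi_\Lambda e^{t\Delta}u\in A$. As $\Lambda\to\infty$, this converges in $C^1$ to $e^{t\Delta}u$, which is 1-Lipschitz because $\operatorname{Ric}\ge0$. Finally, $e^{t\Delta}u\to u$ uniformly as $t\to0$.

(c) Both limits in (b) are uniform over all 1-Lipschitz $u$ with $|u|\le\operatorname{diam}N$. So we can choose $t$ and then $\Lambda$, independently of $\sigma$ and $x$, such that $|\Pi_\Lambda e^{t\Delta}u-u|\le\varepsilon/2$. ∎

**Lemma 2.** *An algebra isomorphism $A(\sigma)\to A(\sigma')$ commuting with $\Delta$ is induced by an isometry $X'\to X$.*

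*Proof.* The isomorphism preserves $E_0$-components, that is, mean values. Applying this to $f^{2m}$ and letting $m\to\infty$ shows that it preserves sup norms. By Stone–Weierstrass it extends to an isomorphism $C(X)\to C(X')$, so it is induced by a homeomorphism. It respects the operation $|\nabla f|^2=\frac12\Delta(f^2)-f\Delta f$. By Lemma 1(b), the homeomorphism is an isometry. ∎

A *family* over a manifold $S$ consists of a Laplacian algebra $A$ and injective unital algebra homomorphisms $\iota_s:A\to R$, $s\in S$, commuting with $\Delta$, such that
$$\hat f(s,p)=(\iota_sf)(p)$$
is smooth on $S\times N$ for all $f\in A$.

Let $X$ be the base associated with $A$. By (F3) and Lemma 2, there are manifold submetries $\sigma_s:N\to X$, all onto this same space, with $\iota_sf=f\circ\sigma_s$. The map $(s,p)\mapsto\sigma_s(p)$ is continuous, since $A$ separates the points of the compact space $X$.

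The next lemma is the source of the rigidity.

**Lemma 3.** *For a smooth path $A_t$ and any $t_0$, there is a family $\iota_t:A_{t_0}\to R$ with $\iota_{t_0}=\mathrm{id}$ and $\iota_t(A_{t_0})=A_t$.*

*Proof.* Use parallel transport in the vector bundles $t\mapsto A_t\cap E_\lambda$. Thus $\iota_tf=f_t$ is determined by
$$f_{t_0}=f,\qquad f_t\in A_t,\qquad \dot f_t\perp A_t .$$
This is a linear isomorphism onto $A_t$ that fixes $1$ and commutes with $\Delta$.

For $f,g\in A_{t_0}$, the curve $f_tg_t\in A_t$ stays in a fixed $R_\Lambda$. For every $h\in A_t$,
$$\Big\langle \tfrac{d}{dt}(f_tg_t),h\Big\rangle_{L^2}=\langle\dot f_t,g_th\rangle_{L^2}+\langle\dot g_t,f_th\rangle_{L^2}=0 .$$
So $f_tg_t$ is parallel, and $\iota_t$ is multiplicative. ∎

## 3. Proof of Theorem A(1)

Write $\langle V\rangle$ for the smallest Laplacian algebra containing $V\subset R$.

**Proposition 4.** *For every $v>0$ there is $\Lambda$ such that $A(\sigma)=\langle A(\sigma)\cap R_\Lambda\rangle$ whenever $\operatorname{vol}X\ge v$.*

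*Proof.* Suppose not. Then there are $\sigma_i:N\to X_i$, with bases of a fixed dimension $k$ and $\mathcal H^k(X_i)\ge v$, and numbers $\Lambda_i\to\infty$, such that
$$B_i:=\langle A(\sigma_i)\cap R_{\Lambda_i}\rangle\ne A(\sigma_i).$$
By (F3), $B_i$ defines a manifold submetry $N\to Y_i$. It factors through a non-injective submetry $\pi_i:X_i\to Y_i$. We claim that
$$\mathcal H^k(X_i)\ge2\,\mathcal H^k(Y_i).\tag{1}$$

This is trivial if $\dim Y_i<k$. Otherwise choose $y\in Y_i$ with distinct preimages $x_1,x_2$. The cut locus of $y$ has measure zero [OS, Proposition 3.1]. So almost every $y'$ is an interior point of a shortest path starting at $y$.

Lift this path to paths $\gamma_1,\gamma_2$ of the same length starting at $x_1,x_2$. Suppose they met over $y'$. Following $\gamma_2$ up to that point and $\gamma_1$ afterwards would give a shortest path that branches from $\gamma_1$. This is impossible in an Alexandrov space. Hence almost every $y'$ has at least two preimages, and the area inequality for 1-Lipschitz maps [F, 2.10.11] gives (1).

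By Lemma 1(c), the diameters of the fibres of $\pi_i$ tend uniformly to zero. So along a subsequence, $X_i$ and $Y_i$ have a common Gromov–Hausdorff limit $X_\infty$. The total measure $\mathcal H^k$ is finite and continuous on compact nonnegatively curved Alexandrov spaces of dimension at most $k$ [BGP, Theorem 10.8]. Thus $\mathcal H^k(X_\infty)\ge v$ and $\mathcal H^k(X_\infty)\ge2\mathcal H^k(X_\infty)$, a contradiction. ∎

Fix such a $\Lambda$. Let $\mathcal M$ be the set of subspaces $V\subset R_\Lambda$ with $\langle V\rangle\cap R_\Lambda=V$. Each algebra under consideration is $\langle V\rangle$ for some $V\in\mathcal M$.

**The set $\mathcal M$ is algebraic.** Identify $V$ with its orthogonal projection $Q$, and fix a basis $e_1,\dots,e_m$ of $R_\Lambda$. The algebra $\langle V\rangle$ is spanned by the functions
$$w(Q)=w(Qe_1,\dots,Qe_m),$$
where $w$ runs over all expressions built from $1$ and $m$ variables using products and $\Delta$. Each $w(Q)$ is a polynomial in $Q$ with values in a finite-dimensional subspace of $R$. Since $\langle V\rangle\cap R_\Lambda=\Pi_\Lambda\langle V\rangle$, the set $\mathcal M$ is defined by the equations
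$$Q^2=Q=Q^*,\qquad (1-Q)\Pi_\Lambda w(Q)=0\quad\text{for all }w.$$

So $\mathcal M$ is a real algebraic set. It has finitely many connected components, each semialgebraically path connected [BCR, Chapter 2]. By Puiseux expansion, a semialgebraic path can be reparametrized as a finite chain of arcs that are analytic up to and including their endpoints. It remains to show that $\langle V_t\rangle$ is a smooth path whenever $V_t$, $t\in[0,1]$, is an analytic arc in $\mathcal M$.

**Analytic arcs give smooth paths.** Fix $\lambda$. The space $\langle V_t\rangle\cap E_\lambda$ is spanned by the $E_\lambda$-components of the $w(Q_t)$, which are analytic in $t$. Choose a largest collection of these that is linearly independent for some $t$. Its wedge product has finitely many zeros. Dividing them out gives an analytic path of subspaces $A_t^\lambda\subset E_\lambda$, equal to $\langle V_t\rangle\cap E_\lambda$ for all but finitely many $t$.

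Put $A_t=\bigoplus_\lambda A_t^\lambda$. Then $A_t=\langle V_t\rangle$ outside a countable set. By continuity, $A_t$ is a Laplacian algebra and $A_t\cap R_\Lambda=V_t$ for every $t$.

Choose $t_0$ outside the countable set and apply Lemma 3. The isomorphism $\iota_t$ commutes with $\Delta$, so it maps $V_{t_0}$ onto $V_t$. Therefore
$$A_t=\iota_t\langle V_{t_0}\rangle=\langle V_t\rangle$$
for every $t$. This proves Theorem A(1). ∎

## 4. Proof of Theorem A(2)

**Proposition 5.** *Let $(\iota_s)_{s\in S}$ be a family and $Y$ a smooth vector field on $S$. There is a locally Lipschitz vector field $W$ on $S\times N$ that projects to $Y$ and satisfies $W\hat f=0$ for all $f\in A$. If $\dim X=1$, then $W$ can be chosen smooth.*

*Proof.* We use induction on $\dim N$, over all compact connected normal homogeneous spaces. We may assume that $X$ is not a point. By a partition of unity, it suffices to construct $W$ near a given point $u_0=(s_0,p_0)$. Put
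$$x=\sigma_{s_0}(p_0),\qquad r=d(x,\cdot),\qquad L_s=\sigma_s^{-1}(x),\qquad \mathcal L=\{(s,p):p\in L_s\}.$$
Since $\sigma_s$ maps balls onto balls, we have $r\circ\sigma_s=d(L_s,\cdot)$, and also:

$(*)$ *If $(s,p)\in\mathcal L$ and $f\circ\sigma_s$ is smooth near $p$, then $f\circ\sigma_s$ vanishes to order at least $d$ at $p$ if and only if $f=O(r^d)$ near $x$.*

The last condition does not involve $(s,p)$.

**Step 1: $\mathcal L$ is a submanifold and $\mathcal L\to S$ is a proper submersion.** By Lemma 1(a) at $u_0$, there is $q\in A$ with $q-r^2=O(r^3)$. By $(*)$, the functions $\iota_sq$ and $d(L_s,\cdot)^2$ have the same 2-jet at every point of $L_s$, for every $s$. Hence
$$c:=\operatorname{codim}L_s=\tfrac12(\Delta q)(x)$$
is independent of $s$.

Choose coordinates $(y,z)$ near $p_0$ with $L_{s_0}=\{z=0\}$. By the implicit function theorem, the zero set of $\partial_z\hat q$ in a small box is a smooth graph $z=\zeta(s,y)$. The part of $L_s$ in the box lies in the connected graph of $\zeta(s,\cdot)$. It is closed in that graph, and it is open because the dimensions agree. It is nonempty for $s$ near $s_0$, since $d(p_0,L_s)=r(\sigma_s(p_0))\to0$. So it is the whole graph. Properness follows from compactness of $N$.

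Shrink $S$ so that all $L_s$ have tubular neighbourhoods of a common radius $\varepsilon$. On a connected neighbourhood $U$ of $u_0$ in $\mathcal L$, choose smooth orthonormal frames $e_1,\dots,e_c$ of the normal spaces $\nu_pL_s$. For $u=(s,p)\in U$ and $v\in\mathbb R^c$, put
$$\Psi(u,v)=\Big(s,\ \exp_p\sum_a v_ae_a(u)\Big).$$
For $|v|<\varepsilon$ this is a diffeomorphism onto a neighbourhood of $u_0$ in $S\times N$. Lift $Y$ to a smooth vector field $Y'$ on $U$.

**Step 2: the leading Taylor terms form a family on the normal sphere.** Let
$$I_d=\{f\in A:f=O(r^d)\},\qquad G=\bigoplus_{d\ge0}I_d/I_{d+1}.$$
For $f\in I_d$, let $j_u[f]$ be the degree-$d$ Taylor term of $v\mapsto\hat f(\Psi(u,v))$.

We have $|\iota_sf|\le C\,d(L_s,\cdot)^d$. So the degree-$d$ Taylor term of $\iota_sf\circ\exp_p$, evaluated at $w\in T_pN$, is bounded by $C|w^\perp|^d$. Being a polynomial, it depends only on the normal component $w^\perp$. Together with $(*)$, this shows that
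$$j_u:G\to\mathbb R[v_1,\dots,v_c]$$
is an injective homomorphism of graded algebras. It depends smoothly on $u$, and $j_u[q]=|v|^2$. Moreover, for $d\ge2$ we have $\Delta I_d\subset I_{d-2}$ and
$$j_u[\Delta f]=\Delta_{\mathbb R^c}\,j_u[f].$$
Thus $j_uj_{u_0}^{-1}$ preserves degrees, fixes $|v|^2$, and commutes with $\Delta_{\mathbb R^c}$.

Suppose $c\ge2$. A polynomial vanishes on $S^{c-1}$ exactly when its even and odd parts become zero after homogenization by powers of $|v|^2$. Also, for $P$ homogeneous of degree $d$,
$$\Delta_{S^{c-1}}P=\big(\Delta_{\mathbb R^c}P-d(d+c-2)P\big)\big|_{S^{c-1}}.$$
So the maps $j_uj_{u_0}^{-1}$ descend to a family on $S^{c-1}$, parametrized by $U$. As $c-1<\dim N$, induction gives a locally Lipschitz field $(Y',Z)$ on $U\times S^{c-1}$ that annihilates every function $(u,v)\mapsto j_u[f](v)$.

Suppose $c=1$, which covers the start of the induction. Then $j_u[f]=a(u)v^d$. Injectivity of $j_{u_0}$ gives $[f]^2=a(u_0)^2[q]^d$. Hence $a^2$ is constant, and so is $a$. In this case $Z=0$ has the required property.

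In either case define
$$W(u,v)=\big(Y'(u),\ |v|\,Z(u,v/|v|)\big),\qquad W(u,0)=(Y'(u),0).$$
This field is locally Lipschitz. By homogeneity it annihilates all the functions $j_u[f](v)$ on $U\times\mathbb R^c$.

**Step 3: every Taylor term is a leading term.** This is a version of Molino's homothety argument. Let $y\in X$ with $r(y)<\varepsilon$, and write $y=\sigma_s(\exp w)$ with $w\in\nu L_s$ and $|w|=r(y)$. Any shortest path from $y$ to $x$ lifts to a shortest path from $\exp w$ to $L_s$, and the latter is unique. So there is a unique shortest path $\gamma_y:[0,1]\to X$ from $x$ to $y$, and
$$\gamma_y(\tau)=\sigma_s(\exp\tau w)$$
for every such choice of $s$ and $w$.

For $f\in A$ and $d\ge0$, define a function on $\{r<\varepsilon\}\subset X$ by
$$f_d(y)=\frac1{d!}\,\frac{d^d}{d\tau^d}\Big|_{\tau=0}f(\gamma_y(\tau)).$$
Its pull-back by $\sigma_s$ is the degree-$d$ normal Taylor term of $\iota_sf$ along $L_s$. This pull-back is smooth and basic, and $f_d=O(r^d)$.

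By Lemma 1(a) and $(*)$, there is $g\in I_d$ with $g-f_d=O(r^{d+1})$. Hence $j_u[g]$ is the degree-$d$ Taylor term of $\hat f(\Psi(u,\cdot))$, for all $u\in U$ simultaneously.

By Step 2, all these Taylor terms are constant along an integral curve $(u(t),v(t))$ of $W$. So the real analytic function $\tau\mapsto\hat f(\Psi(u(t),\tau v(t)))$ is independent of $t$. Taking $\tau=1$ gives $W(\hat f\circ\Psi)=0$, as required.

Finally, suppose $\dim X=1$. If $c=1$, we already have $Z=0$. If $c\ge2$, each connected set $U\times\{|v|=a\}$, $0<a<\varepsilon$, maps into the finite set $\{r=a\}$. Then $\hat f\circ\Psi$ depends only on $|v|$, and again $Z=0$ works. So $W$ can be chosen smooth. ∎

Now join $A(\sigma)$ to $A(\sigma')$ by a smooth path $A_t$, $t\in\mathbb R$, constant outside $[0,1]$. Lemmas 3 and 2 give manifold submetries $\sigma_t:N\to X$ with $\sigma_0=\sigma$ and $\theta\circ\sigma_1=\sigma'$ for an isometry $\theta$.

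Apply Proposition 5 with $Y=\partial_t$. The flow of $W$ gives bi-Lipschitz homeomorphisms $h_t$ with $\sigma_t\circ h_t=\sigma$. They form a smooth isotopy if $\dim X=1$. By Step 1, Ehresmann's theorem and isotopy extension, the fibres $\sigma_t^{-1}(x)$ are smoothly ambient isotopic for each $x$. This proves Theorem A(2). ∎

## 5. Equifocal submanifolds

The following estimate is essentially due to Lytchak [L], and is used in the same way in [KLR, Proposition 3.2].

**Lemma 6.** *Let $M$ be a submanifold of a closed Riemannian $n$-manifold $N$. If $t_1<\dots<t_n$ are focal times along a unit speed geodesic normal to $M$, then $t_n-t_1\ge\operatorname{inj}N$.*

*Proof.* The $M$-Jacobi fields orthogonal to the geodesic form an $(n-1)$-dimensional space, on which $\langle J,\tilde J'\rangle=\langle J',\tilde J\rangle$. Choose nonzero fields $J_a$ in this space with $J_a(t_a)=0$, and a nontrivial relation $\sum c_aJ_a=0$.

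The field $\sum_ac_aJ_a\mathbf 1_{[t_a,\infty)}$ is continuous, nonzero, and supported in $[t_1,t_n]$. Its index form equals
$$-\sum_{a<b}c_ac_b\langle J_a(t_b),J_b'(t_b)\rangle=-\sum_{a<b}c_ac_b\langle J_a'(t_b),J_b(t_b)\rangle=0.$$
But the index form with fixed endpoints is positive definite on segments shorter than $\operatorname{inj}N$. ∎

We also recall the structure in codimension one; see [KLR, §2 and the proof of Proposition 3.2]. Let $r:N\to[0,D]$ be a manifold submetry with connected fibres, and put $M_+=r^{-1}(0)$ and $M_-=r^{-1}(D)$. The other fibres are tubes about both $M_+$ and $M_-$. The time-$D$ geodesic flow interchanges the unit normal bundles of $M_\pm$.

So a geodesic normal to an interior fibre meets $M_+$ and $M_-$ alternately, at intervals of length $D$. Focal points occur only at these times, with multiplicities $\operatorname{codim}M_\pm-1$. In a symmetric space, the interior fibres are therefore equifocal hypersurfaces.

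*Proof of Corollary B.* Let $M$ be equifocal of codimension $k$. We use the structure theory of Terng and Thorbergsson [TT, Theorems 1.6 and 1.8]:

* The focal normals in $\nu_pM\cong\mathbb R^k$ form the reflecting hyperplanes of an affine Weyl group, possibly reducible.
* The parallel sets of $M$ are the fibres of a manifold submetry onto a compact alcove $X$ of this group.
* The end point maps carry $M$ diffeomorphically onto the fibres over interior points. These fibres are therefore all isotopic to $M$.

Each reflecting hyperplane belongs to an infinite family of equally spaced parallel ones. Lemma 6, applied in the perpendicular direction, shows that the spacing is at least $\operatorname{inj}N/(n-1)$. The alcove is a product of simplices, one for each irreducible factor. Each simplex has one of finitely many shapes, and the spacing bounds its scale from below.

Hence $\operatorname{vol}X\ge v(N)>0$, and Theorem A applies. For $k=1$, the intermediate submetries have equifocal interior fibres by the discussion above. ∎

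## 6. Proof of Theorem C

We use the familiar device of pulling back by Riemannian submersions with connected fibres. A manifold submetry onto an interval pulls back to another one. By §5, its interior fibres are equifocal.

**The groups $G_2$ and $\mathrm{Spin}(7)$.** Let $(G,V,\ell)$ be $(G_2,\mathbb R^7,3)$ or $(\mathrm{Spin}(7),\mathbb R^8,4)$, and fix a unit vector $e\in V$. The group $G$ is transitive on the unit sphere, with connected isotropy group $\mathrm{SU}(3)$ or $G_2$ acting irreducibly on the tangent space. So after scaling, $g\mapsto ge$ is a Riemannian submersion onto the round sphere.

For an $\ell$-plane $H\subset V$ with orthogonal projection $P_H$, put
$$f_H(g)=|P_H\,ge|^2 .$$
Then $\arccos\sqrt{f_H}$ is a manifold submetry onto $[0,\pi/2]$ with connected fibres. Call its family of fibres $\mathcal F_H$.

Let a superscript $0$ denote the trace-free part, and let $P_e$ be the projection onto $\mathbb Re$. Then
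$$f_H(g)=\text{const}+\langle P_H^0,\ gP_e^0g^{-1}\rangle .$$
The $G$-module $S_0^2V$, of dimension 27 or 35, is absolutely irreducible. So $f_H$ determines the tensor $P_H^0\otimes P_e^0$.

Suppose an isometry $\psi$ carries $\mathcal F_H$ to $\mathcal F_{H'}$. It induces an isometry of $[0,\pi/2]$, so $f_{H'}\circ\psi$ equals $f_H$ or $1-f_H$. Since $G$ is simple and has no outer automorphisms, $\psi(g)=agb$ or $\psi(g)=ag^{-1}b$ for some $a,b\in G$. The tensor of $f_{H'}\circ\psi$ is, respectively,
$$P^0_{a^{-1}H'}\otimes P^0_{be}\qquad\text{or}\qquad P^0_{be}\otimes P^0_{a^{-1}H'}.$$
It must equal $\pm P_H^0\otimes P_e^0$. Comparing the eigenspaces of the first factors excludes the second case, and gives $H'=aH$ or $H'=aH^\perp$. The latter is possible only when $\ell=4$.

Let $\varphi$ be the $G$-invariant calibration of degree $\ell$: the associative 3-form or the self-dual Cayley 4-form. We have shown that $|\varphi(H)|$ is a congruence invariant of $\mathcal F_H$. On the connected oriented Grassmannian, $\varphi$ takes the values $1$ and $-1$. So this invariant takes every value in $[0,1]$.

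**The groups $\mathrm{Spin}(7)^k$.** For octonions $x_1,\dots,x_k$, put
$$\mu_j(x)=(\cdots(x_1x_2)\cdots)x_j,\qquad T=\operatorname{Re}\mu_k\in(\mathbb R^8)^{\otimes k}.$$
Multiplication by a unit octonion on either side is an isometry. Hence $\mu_k:(S^7)^k\to S^7$ is a Riemannian submersion after scaling the target, and its fibres are connected.

Let $\mathcal O$ be the $\mathrm{SO}(8)^k$-orbit of $T$. For $T'\in\mathcal O$, the level sets of $T'(g_1e,\dots,g_ke)$ on $\mathrm{Spin}(7)^k$ are pull-backs of concentric spheres in $S^7$. They form a parallel family $\mathcal F_{T'}$ of equifocal hypersurfaces.

Suppose $B=(B_1,\dots,B_k)\in\mathrm{SO}(8)^k$ fixes $T$ and $B_k=I$. Then $\mu_{k-1}(Bx)=\mu_{k-1}(x)$. If $\mu_j(Bx)=\pm\mu_j(x)$ for some $j\geq2$, setting $x_j=1$ gives $\mu_{j-1}(Bx)=C\mu_{j-1}(x)$ for an orthogonal map $C$. This map satisfies $C(y)B_j(z)=\pm yz$ for all $y,z$. The uniqueness part of triality gives $C,B_j\in\{\pm I\}$. Inductively, all $B_j=\pm I$.

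So the stabilizer of $T$ maps to the last factor $\mathrm{SO}(8)$ with finite kernel, and $\dim\mathcal O\ge28(k-1)$.

The $\mathrm{Spin}(7)^k$-module $(\mathbb R^8)^{\otimes k}$ is absolutely irreducible. As above, a congruence $g\mapsto agb$ from $\mathcal F_{T'}$ to $\mathcal F_{T''}$ forces $T''\in\pm\mathrm{Spin}(7)^k\cdot T'$. These isometries have finite index in the full isometry group. So each congruence class meets $\mathcal O$ in finitely many $\mathrm{Spin}(7)^k$-orbits, each of codimension at least
$$28(k-1)-21k=7k-28.\qquad∎$$

## 7. Proof of Theorem D

In this section $c,C$ denote positive constants depending only on $n,K,\rho,\delta$.

By [KLR, §2], the leaves are the fibres of a manifold submetry $r:N\to[0,D]$ as in §5. The interior leaves have constant mean curvature, so $\Delta r=h(r)$ for $0<r<D$. One of $M_\pm$ has codimension at least two, so Lemma 6 gives $2(n-1)D\ge\rho$. Put $\Gamma=M_+\cup M_-$.

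The proof in [KLR] compares exponential maps, which converge only in $C^0$. We compare eigenfunctions instead, and these converge in $C^2$.

**Step 1: a monotone eigenfunction.** Minimize the Rayleigh quotient among the nonzero functions of $r$ in $H^1(N)$ with mean zero. Let $f=\phi(r)$ be a minimizer and $\lambda$ the minimum.

Since the leaves have constant mean curvature, averaging over them commutes with $\partial_r$. So replacing a smooth test function $\eta$ by its leafwise average changes neither $\int\langle\nabla f,\nabla\eta\rangle$ nor $\int f\eta$. Thus $\Delta f=-\lambda f$ weakly, and $f$ is smooth.

Replacing $\phi$ by a primitive of $|\phi'|$ preserves the energy. Unless $\phi$ is monotone, it strictly increases $\iint(f(p)-f(p'))^2$, and hence the variance. So $\phi$ is monotone. Normalize it to be nonincreasing with $\max|\phi|=1$.

By Bishop–Gromov, a ball of definite radius contains a definite fraction of the volume of $N$. Each of the sets $\{r\le D/4\}$ and $\{r\ge3D/4\}$ contains such a ball. Testing with $r$ minus its mean therefore gives $\lambda\le C$. The Li–Yau estimate [LY] gives $\lambda\ge c$.

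**Step 2: uniform estimates.** By Anderson–Cheeger [AC], every point has a harmonic chart of definite size in which the metric is uniformly equivalent to the Euclidean one and bounded in $C^{1/2}$. In these charts $\Delta=g^{ab}\partial_a\partial_b$. Interior Schauder estimates bound both $f$ and the transition maps in $C^{2,1/2}$.

In particular $|\nabla f|\le C$, so $|f|\ge\frac12$ on a ball of definite radius. Since $f$ has mean zero, it follows that $\phi(0)\ge c$ and $\phi(D)\le-c$. After decreasing $c$, we have $\phi\ge c$ on $[0,c]$.

The function $w=-\phi'\ge0$ satisfies $w'+hw=\lambda\phi$. Laplacian comparison gives $h(t)\le C_1/t$ with a uniform constant $C_1$. Hence
$$(t^{C_1}w)'\ge\lambda t^{C_1}\phi .$$
Integrating gives $w(t)\ge ct$ wherever $\phi(t)\ge0$. Arguing from $M_-$ gives $w(t)\ge c(D-t)$ wherever $\phi(t)\le0$. Therefore
$$|df|\ge c\,d(\cdot,\Gamma).\tag{2}$$
So the level sets of $f$ are exactly the leaves. The function $f$ is Morse–Bott with critical set $\Gamma$, and its normal Hessian is uniformly nondegenerate.

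**Step 3: convergence.** Suppose there is an infinite sequence $(N_i,f_i)$ whose foliations are pairwise inequivalent. Rescale each $f_i$ affinely to have range $[0,1]$. The $C^{2,1/2}$ bounds and (2) persist. We pass to subsequences freely.

We first transfer the $f_i$ to one manifold by the usual embedding argument. Choose a fixed number of rescaled harmonic charts $x_{i,a}$ onto $B_3\subset\mathbb R^n$, such that the preimages of $B_1$ cover $N_i$. Let $\chi$ be a cutoff equal to $1$ on $B_2$ and supported in $B_{5/2}$. The maps
$$\big(\chi(x_{i,a})\,x_{i,a},\ \chi(x_{i,a})\big)_a$$
embed the $N_i$ in a fixed Euclidean space. Near each of their points, on a definite scale, the images are graphs bounded in $C^{2,1/2}$. So they subconverge in $C^2$ to a compact embedded $C^2$ submanifold.

Let $N_*$ be one of these images, with sufficiently large index. Nearest-point projection onto $N_*$ is smooth. It restricts to diffeomorphisms from all later images onto $N_*$, whose inverses converge in $C^2$.

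We may thus regard the $f_i$ as smooth functions on $N_*$ that converge in $C^2$ to a function $f_\infty$. They satisfy (2) for a fixed metric. We may also assume that the $M_{i,\pm}$ have constant dimensions and converge in the Hausdorff sense.

Let $p$ lie in one of the two limit sets. By (2), the Hessian of $f_\infty$ at $p$ has rank equal to the corresponding codimension. Choose coordinates $(y,z)$, with that many $z$-variables, such that $\partial_z^2f_\infty(p)$ is invertible. In a fixed box, the sets $\{\partial_zf_i=0\}$ are then graphs converging in $C^1$. The critical set $\Gamma_i$ meets the box in a nonempty closed submanifold of this graph, of the same dimension, so it equals the graph there. Hence the $\Gamma_i$ converge in $C^1$.

Write the $\Gamma_i$ as sections of a tubular neighbourhood of one smooth submanifold that is $C^1$-close to their limit. Translate fibrewise by the differences of these sections, with a cutoff. This gives smooth diffeomorphisms $\psi_{ij}$ of $N_*$ with
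$$\psi_{ij}(M_{i,\pm})=M_{j,\pm},\qquad \psi_{ij}\to\mathrm{id}\ \text{ in }C^1\ \text{ as }i,j\to\infty.$$

**Step 4: Moser's argument.** Write $\psi=\psi_{ij}$. In local coordinates,
$$d(f_j\circ\psi)-df_i=\big((df_j)\circ\psi-df_i\big)+\big((df_j)\circ\psi\big)(d\psi-I).$$
The first term vanishes on $\Gamma_i$ and tends to zero in $C^1$. The factor $(df_j)\circ\psi$ vanishes on $\Gamma_i$ and is bounded in $C^1$. Hence
$$|d(f_j\circ\psi)-df_i|\le o(1)\,d(\cdot,\Gamma_i).$$

For large $i\ne j$, the functions $F_t=(1-t)f_i+t\,f_j\circ\psi$, $t\in[0,1]$, therefore satisfy (2) with a smaller constant. They are Morse–Bott with critical set $\Gamma_i$, and $\partial_tF_t$ vanishes on $\Gamma_i$.

We solve
$$dF_t(\xi_t)=-\partial_tF_t$$
for a smooth time-dependent vector field $\xi_t$. Away from $\Gamma_i$ this is immediate. Near $\Gamma_i\times[0,1]$, the normal partial derivatives of $F_t$ are defining functions for that submanifold, with independent differentials. By Hadamard's lemma, $\partial_tF_t$ is a combination of them with smooth coefficients. A partition of unity glues these local solutions.

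The time-one flow $\Phi$ of $\xi_t$ satisfies $f_j\circ\psi\circ\Phi=f_i$. So $\psi\circ\Phi$ is a foliated diffeomorphism, a contradiction. ∎
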